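\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Double Sparse Recovery: Exact Sample Complexity, Optimal Weights, and the Price of Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the leading constant in the number of noiseless measurements that $\ell_1+\ell_{1,2}$ minimization needs to recover a vector with $s$ nonzero entries in $s_g$ groups. Earlier work identified only the order. Let $H$ be the logarithm of the number of possible supports, and suppose $H/s\to\infty$. For $d$ groups of size $b$ and integer $s/s_g$, the threshold for the hardest fixed vector is
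$$W=2\Big\{(\sqrt s-\sqrt{s_g})\sqrt{\log(s_gb/s)}+\sqrt{s_g\log(db/s)}\Big\}^2 .$$
The threshold for recovering all such vectors at once is the root $n>W$ of $n\log(n/W)-n+W=2H$. One explicit weighting of the two norms attains both thresholds, and below them every weighting fails. The fixed-vector threshold is also found for arbitrary group sizes and sparsity levels. The results hold for Gaussian designs and, under mild growth conditions, for i.i.d.\ sub-Gaussian designs. They extend to correlated designs with no irrepresentability condition and with the exact worst-case dependence on the condition number.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider the noiseless double sparse model $y=X\beta^*$ with $X\in\R^{n\times p}$. The $p$ coordinates are partitioned into $d$ known groups, and $\beta^*$ is \emph{$(s,s_g)$-sparse}: it has at most $s$ nonzero entries, which lie in at most $s_g$ groups. The noiseless form of the sparse group Lasso \cite{SFHT} is
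\begin{equation}\label{eq:prog}
\hat\beta\in\arg\min_\beta\{\cP(\beta):X\beta=y\},\qquad \cP(\beta)=\lambda\|\beta\|_1+\lambda_g\|\beta\|_{1,2},
\end{equation}
where $\|\beta\|_{1,2}$ is the sum of the Euclidean norms of the groups. We say that $\beta^*$ is \emph{recovered} if it is the unique minimizer.

Cai, Zhang and Zhou \cite[Theorem 1]{CZZ} analyzed \eqref{eq:prog} with $\lambda_g=\sqrt{s/s_g}\,\lambda$, for sub-Gaussian rows with covariance $\Sigma$ and groups of size at most $b$. They showed that a fixed $\beta^*$ with support $T$ is recovered with probability $1-Ce^{-cn/s}$ if
\begin{equation}\label{eq:czz}
n\ge C\{s_g\log(d/s_g)+s\log(es_gb)\}\quad\text{and}\quad \max_{i\notin T}\|\Sigma_{i,T}\Sigma_{T,T}^{-1}\|_2\le c/\sqrt s .
\end{equation}
Their lower bound has $\log(es_gb/s)$ in place of $\log(es_gb)$. For groups of equal size, Li, Zhang and Yin \cite{LZY} closed this gap with a restricted eigenvalue analysis, which does not need the second condition in \eqref{eq:czz}.

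\subsection{Sharp Thresholds}

Bounds with unspecified constants do not say which ratio $\lambda_g/\lambda$ is best, or how much more it costs to recover all sparse vectors with one matrix. This paper answers both questions by locating the two thresholds up to a factor $1+o(1)$.

The costs of finding the groups and of finding the entries do not simply add. When the groups have equal size and $s/s_g\to\infty$, the fixed-vector threshold is
$$2\Big(\sqrt{s\log(es_gb/s)}+\sqrt{s_g\log(ed/s_g)}\Big)^2 .$$
The uniform threshold is larger by a factor between $2.15$ and $e$, which depends on the balance of the two terms. We also find the exact thresholds of the weight $\sqrt{s/s_g}$ used in \cite{CZZ,LZY}. It can require four times as many measurements as the optimal weight.

\subsection{Optimality and Related Literature}

The closest results are the order bounds of \cite{CZZ,LZY}; see also \cite{ZLLY} for a thresholding algorithm with the optimal rate. Exact constants have been studied for each norm separately. For $\ell_1$ minimization with Gaussian matrices, Donoho and Tanner \cite{DT} obtained $2s\log(p/s)$ for a fixed vector and $2es\log(p/s)$ for uniform recovery. Our formulas reduce to these when $s=s_g$. For $\ell_{1,2}$ minimization, see \cite{RRN,Sto1}. When $n$ is proportional to $p$, the sparse group Lasso has been analyzed by message passing \cite{CBX}, and recovery thresholds are known not to depend on the distribution of the entries \cite{BLM,OT}. Those results do not cover our regime, in which $n=o(p)$. For a fixed vector and a Gaussian matrix, the threshold equals the statistical dimension of a descent cone \cite{CRPW,ALMT}. To our knowledge it has not been evaluated sharply for \eqref{eq:prog} in this regime, and that theory does not give the uniform threshold.

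Our proofs borrow several ideas. The exponential use of Gordon's inequality follows Stojnic \cite{Sto2}, and for convex cones the resulting tail appears in \cite{MT}. Random rounding is Maurey's method, which was applied to sparse recovery in \cite{LM}. The comparison with Gaussian matrices adapts the soft minimum and the splitting into large and small coordinates of Oymak and Tropp \cite{OT}. Combining a second moment bound with concentration goes back to Frieze \cite{Fri}. Locating points in random polytopes through halfspace probabilities is the approach of \cite{GKKMR,HLO}.

\subsection{Organization of the Paper}

Section \ref{sec:main} states the results and outlines the arguments. Section \ref{sec:disc} describes what remains open. Section \ref{sec:proofs} contains the proofs, and the Appendix contains the cited facts and three probabilistic lemmas.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact Thresholds in the Noiseless Case}\label{sec:main}
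%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Notation and Preliminaries}

The groups $(1),\dots,(d)$ have sizes $b_1\ge\dots\ge b_d$. For a set $G$ of groups, $(G)$ is their union. For $T\subseteq\{1,\dots,p\}$, $G(T)$ is the set of groups that meet $T$, and $v_T$ is $v$ with the entries outside $T$ set to zero. The number of nonzero groups of $v$ is $\|v\|_{0,2}$. Let $\cT=\{T:|T|\le s,\ |G(T)|\le s_g\}$. The Gaussian width of a set $V$ is $w(V)=\E\sup_{v\in V}g^\top v$, where $g\sim N(0,I)$.

Put $B=b_1+\dots+b_{s_g}$ and assume $1\le s_g\le s\le B$. Define $s_0=s/s_g$, $\bar b=B/s_g$, and
$$\ell=\log(eB/s),\qquad a=\log(ep/B),\qquad L=a+\ell,\qquad H=s_ga+s\ell .$$
For equal sizes, $H=s_g\log(ed/s_g)+s\log(es_gb/s)$ is the order of the lower bound in \cite{CZZ}.

Let $(k_1,\dots,k_{s_g})$ maximize $\sum_j\sqrt{k_j}$ over integers $0\le k_j\le b_j$ with $\sum_jk_j\le s$. This is the most even way to place $s$ entries in the $s_g$ largest groups, and it satisfies $k_j\ge1$ and $\sum_jk_j=s$. Define
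\begin{equation}\label{eq:W}
W=2\sum_{j=1}^{s_g}\Big\{(\sqrt{k_j}-1)\sqrt\ell+\sqrt L\Big\}^2 .
\end{equation}
The $j$th square lies between $k_j\ell+a$ and $(\sqrt{k_j\ell}+\sqrt a)^2$, so $2H\le W\le4H$. For $n\ge m>0$ let
$$D(n,m)=\tfrac12\{n\log(n/m)-n+m\},$$
and let $U(m)$ be the unique $n>m$ with $D(n,m)=H$. If $m\ge 2H$, then $U(m)\le em$.

We call the problem \emph{balanced} if $s_0$ is an integer and $b_d\ge\max(s_0,c_0\bar b)$ for a fixed $c_0>0$. Equal sizes with integer $s_0$ are balanced. In a balanced problem every $k_j$ equals $s_0$, so \eqref{eq:W} becomes $W=2\{(\sqrt s-\sqrt{s_g})\sqrt\ell+\sqrt{s_gL}\}^2$.

We use two design assumptions. The first is that of \cite{CZZ}, and the second is a special case of it.

\begin{Assumption}\label{as:1}
$X=Z\Sigma^{1/2}$, where the eigenvalues of $\Sigma$ lie in $[c_{\min},C_{\max}]\subset(0,\infty)$. The rows of $Z$ are i.i.d., centered and isotropic, and $\E\exp(Z_{i\cdot}v)\le\exp(\kappa^2\|v\|_2^2/2)$ for all $v$.
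\end{Assumption}

\begin{Assumption}\label{as:2}
Assumption \ref{as:1} holds and the entries of $Z$ are i.i.d.
\end{Assumption}

Write $\chi=C_{\max}/c_{\min}$. Rescaling $X$ does not affect \eqref{eq:prog}, so we take $c_{\min}=1$ and $C_{\max}=\chi$. Limits refer to a sequence of problems in which $\kappa$, $\chi$, $c_0$ and $\epsilon$ are fixed, and constants may depend on these four numbers. ``With high probability'' (w.h.p.) means with probability tending to one.

\subsection{Sample Complexity: Upper and Lower Bounds}

We begin with the order of magnitude under the weaker assumption.

\begin{Theorem}[General sub-Gaussian rows]\label{th:order}
Let Assumption \ref{as:1} hold, and let $\lambda_g=\sqrt{s_0}\,\lambda>0$. If $n\ge CH$, then with probability at least $1-2e^{-cn}$, simultaneously for all $\beta^*\in\R^p$,
\begin{equation}\label{eq:stable}
\|\hat\beta-\beta^*\|_2\le\min_{T\in\cT}\left(\frac{\|\beta^*_{T^c}\|_1}{\sqrt s}+\frac{\|\beta^*_{T^c}\|_{1,2}}{\sqrt{s_g}}\right).
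\end{equation}
\end{Theorem}

This contains \cite[Theorem 1]{CZZ}. For equal sizes its substance is due to \cite{LZY}. The additional point is that the largest group size can be replaced by the average $\bar b$.

Our main results concern the constant. The optimal weights are
\begin{equation}\label{eq:opt}
\lambda=\sqrt{2\ell},\qquad\lambda_g=\sqrt{2L}-\sqrt{2\ell}+3\sqrt{s_0}.
\end{equation}

\begin{Theorem}[Sufficient sample size]\label{th:upper}
Let Assumption \ref{as:2} hold and use the weights \eqref{eq:opt}. The group sizes are arbitrary.
\begin{enumerate}
\item[(i)] Let $Z$ be Gaussian and $n\ge m:=\chi(\sqrt W+6\sqrt s)^2$. A given $(s,s_g)$-sparse vector is recovered with probability at least $1-2e^{-D(n,m)}$. All such vectors are recovered simultaneously with probability at least $1-2e^{H+2s-D(n,m)}$.
\item[(ii)] Let $H/s\to\infty$ and $\epsilon>0$. If $Z$ is not Gaussian, assume also that $\log p=o(H)$. If $n\ge(1+\epsilon)\chi W$, a given $(s,s_g)$-sparse vector is recovered w.h.p. If $n\ge(1+\epsilon)U(\chi W)$, then w.h.p.\ all such vectors are recovered, and \eqref{eq:stable} holds for all $\beta^*\in\R^p$ up to a constant factor.
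\end{enumerate}
\end{Theorem}

The next theorem shows that neither bound can be lowered by any choice of weights, even a choice that depends on $X$ and $\beta^*$. Call $\beta^*$ \emph{lost} if it is not a minimizer of \eqref{eq:prog} for any $\lambda,\lambda_g\ge0$ with $\lambda+\lambda_g>0$.

\begin{Theorem}[Necessary sample size]\label{th:lower}
Let $Z$ be as in Assumption \ref{as:2}, $H/s\to\infty$, $\epsilon\in(0,1)$ and $\chi\ge1$. If $Z$ is not Gaussian, assume also that $\log p\cdot\log H=o(H)$. For each statement below there is a diagonal $\Sigma$ with diagonal entries in $\{1,\chi\}$ for which it holds. In particular, both hold for $\Sigma=I$ with $\chi=1$.
\begin{enumerate}
\item[(i)] For arbitrary group sizes, there is a deterministic $(s,s_g)$-sparse vector that is lost w.h.p.\ if $n\le(1-\epsilon)\chi W$.
\item[(ii)] If the problem is balanced and $n\le(1-\epsilon)U(\chi W)$, then w.h.p.\ some $(s,s_g)$-sparse vector is lost.
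\end{enumerate}
\end{Theorem}

\begin{Corollary}[The weight $\sqrt{s/s_g}$]\label{cor}
Suppose the problem is balanced and $\lambda_g=\sqrt{s_0}\,\lambda>0$. Then Theorems \ref{th:upper}(ii) and \ref{th:lower} hold with $W$ replaced by
$$W^\circ=8s\max\big\{\ell,\ L/(1+\sqrt{s_0})^2\big\}$$
and with ``lost'' replaced by ``not a minimizer''. Moreover, $W\le W^\circ\le4W$.
\end{Corollary}

\begin{Remark}[Interpretation and comparison]
Take $\Sigma=I$, a balanced problem, and $s_0\to\infty$. Then $W\sim2(\sqrt{s\ell}+\sqrt{s_ga})^2$. If one of $s\ell$ and $s_ga$ dominates the other, the two thresholds are $2H$ and $2eH$, whereas the weight $\sqrt{s_0}$ needs $8H$ measurements for a fixed vector. If $s\ell\sim s_ga$, the thresholds are $4H$ and about $8.62H$, and $\sqrt{s_0}$ is asymptotically optimal. When $s_0\to\infty$ it need not be an integer, since replacing $s$ by $s_g\lfloor s_0\rfloor$ changes $H$ and $W$ by a factor $1+o(1)$.
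\end{Remark}

\begin{Remark}[Role of the assumptions]
No constant independent of $\kappa$ is available under Assumption \ref{as:1} alone. Multiplying each Gaussian row by an independent factor, equal to $q^{-1/2}$ with probability $q$ and to $0$ otherwise, multiplies both thresholds by $1/q$. The condition $\log p=o(H)$ cannot be deleted from Theorem \ref{th:upper}(ii) either. Take singleton groups, $s=1$, and entries that vanish with probability $1-q$. Then $X$ has a zero column w.h.p.\ if $n\le(1-\epsilon)\log p/|\log(1-q)|$. For small $q$ this range extends beyond $U(W)\sim2e\log p$.
\end{Remark}

\subsection{Proof Sketches}

For $T\in\cT$ and $G=G(T)$, define
$$\cC_T(v)=\lambda\|v_{T^c}\|_1+\lambda_g\|v_{(G^c)}\|_{1,2},\qquad K_T(r)=\{v:\|v\|_2=1,\ \cC_T(v)\le r\}.$$
Put $\Lambda=\lambda+\lambda_g$ and $\Gamma^2=\sum_{j\le s_g}(\lambda\sqrt{k_j}+\lambda_g)^2$. Moving away from a sparse vector in a unit direction $v$ can save at most $\Gamma$ on the support, and it costs $\cC_T(v)$ elsewhere.

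\begin{Lemma}\label{lm:cone}
Let $T\in\cT$ and $r>\Gamma$. Every $v\in K_T(r)$ has $\cP(v)\le3r$. If $\ker X\cap K_T(r)=\emptyset$, then for every $\beta^*$ and every minimizer $\hat\beta$,
$$\|\hat\beta-\beta^*\|_2\le2\cP(\beta^*_{T^c})/(r-\Gamma).$$
\end{Lemma}

Call nonnegative weights \emph{admissible} if $\lambda\ge\sqrt{2\ell}$ and $\Lambda\ge\sqrt{2L}+3\sqrt{s_0}$. The weights \eqref{eq:opt} are admissible, and by Minkowski's inequality they satisfy $\Gamma\le\sqrt W+3\sqrt s$. The key estimate is a width bound in which $r$ has coefficient exactly one.

\begin{Lemma}\label{lm:width}
We have $|\cT|\le e^{H+2s}$. For admissible weights, $T\in\cT$ and $r\ge0$,
$$w\big(\{v:\|v\|_2\le1,\ \cC_T(v)\le r\}\big)\le r+2\sqrt s .$$
\end{Lemma}

For Gaussian designs, Theorem \ref{th:upper} follows from these lemmas and a sharp tail bound. For other designs we round first the groups and then the entries. This reduces the problem to $e^{O(n)}$ vectors, few enough for a comparison with the Gaussian case.

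\begin{Lemma}\label{lm:round}
For admissible weights, $r>\Gamma$ and $\eta\in(0,1/10)$, there is a finite set $\mathcal M\subset\R^p$ with $\log|\mathcal M|\le C_\eta r^2$ and the following property. Suppose that $\|Xz\|_2\le A\,\cP(z)/\Lambda$ for all $z$. Then for each $T\in\cT$ and $v\in K_T(r)$ there is $u\in\mathcal M$ with
$$\|u-v\|_2\le3\eta,\qquad\|X(u-v)\|_2\le3\eta A,\qquad\cC_T(u)\le(1+16\eta)r .$$
\end{Lemma}

For the lower bound we take an evenly spread unit vector $u$ and reproduce $Xu$ from other columns in two ways. The unused columns of the active groups do this at cost about $\lambda\|Xu\|_2/\sqrt{2\ell}$. Arbitrary columns do it at cost at most about $\Lambda\|Xu\|_2/\sqrt{2L}$. If $\|Xu\|_2<\sqrt W$, one mixture of the two costs less than $\cP(u)$ for all weights at once. A fixed $u$ has $\|Xu\|_2\approx\sqrt n$. In the uniform problem we may choose $u$ to make $\|Xu\|_2$ smaller.

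For that choice, suppose the problem is balanced, and put $d'=\lceil d/(2s_g)\rceil$ and $b'=\lceil b_d/(2s_0)\rceil$. Form $s_g$ disjoint batches of $d'$ groups. In each of these groups, form $s_0$ disjoint cells of $b'$ coordinates. Choose one group per batch and one coordinate per cell of each chosen group, and give the chosen coordinates the value $s^{-1/2}$. Let $\mathcal U$ be the set of all vectors so obtained. Since $p\le d\bar b$ and $b_d\ge c_0\bar b$,
\begin{equation}\label{eq:U}
\log|\mathcal U|=s_g\log d'+s\log b'\ge H-Cs .
\end{equation}
From now on $\tilde Z$ denotes an $n\times p$ standard Gaussian matrix.

\begin{Lemma}\label{lm:second}
Suppose $H/s\to\infty$, $n\asymp H$, $t^2/n$ stays in a compact subset of $(0,1)$, and $D(n,t^2)\le\log|\mathcal U|$. Then $\E\min_{u\in\mathcal U}\|\tilde Zu\|_2\le t+o(\sqrt n)$.
\end{Lemma}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussions}\label{sec:disc}
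%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Two questions are not settled here. First, when $H=O(s)$ the sample complexity has order $s$, and Theorems \ref{th:order} and \ref{th:upper}(i) apply, but they do not identify the constant. In that range the Gaussian threshold of a given vector is described by \cite{ALMT}. Second, when the problem is not balanced, we determine the fixed-vector threshold exactly but place the uniform threshold only between $\chi W$ and $U(\chi W)\le e\chi W$. The vectors that gain most from the penalty then need not carry all of the entropy $H$, and our second moment argument relies on their doing so.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Facts (F1)--(F5) and Lemmas \ref{lm:escape}--\ref{lm:hull} are in the Appendix.

\subsection{Proof of Lemma \ref{lm:cone}}

Let $G=G(T)$. Since $\Gamma^2\ge\lambda^2s+\lambda_g^2s_g$, every $v\in K_T(r)$ satisfies
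$$\cP(v)\le\cC_T(v)+\lambda\|v_T\|_1+\lambda_g\|v_{(G)}\|_{1,2}\le r+\lambda\sqrt s+\lambda_g\sqrt{s_g}\le3r .$$
Put $h=\hat\beta-\beta^*$ and $t_j=|T\cap(j)|$. The $i$th largest group in $G$ has size at most $b_i$, so $\sum_{j\in G}\sqrt{t_j}\le\sum_j\sqrt{k_j}$. Expanding the squares gives $\sum_{j\in G}(\lambda\sqrt{t_j}+\lambda_g)^2\le\Gamma^2$. By Cauchy--Schwarz, $\cP(h_T)\le\Gamma\|h\|_2$. Next,
$$\cP(\beta^*_T)+\cP(\beta^*_{T^c})\ge\cP(\hat\beta)\ge\cP(\beta^*_T+h)-\cP(\beta^*_{T^c})\ge\cP(\beta^*_T+h_T)+\cC_T(h)-\cP(\beta^*_{T^c}).$$
Therefore $\cC_T(h)\le\Gamma\|h\|_2+2\cP(\beta^*_{T^c})$. Since $h\in\ker X$, the hypothesis gives $\cC_T(h)\ge r\|h\|_2$, and the bound follows. \qed

\subsection{Proof of Lemma \ref{lm:width}}

\emph{Bins.} Each of the first $s_g$ groups is a bin by itself. The other groups have size at most $\bar b$. Merge them two at a time for as long as some merger has size at most $\bar b$, and call the results \emph{small bins}. At most one small bin has size at most $\bar b/2$. So the total number of bins is at most
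$$s_g+2(p-B)/\bar b+1\le2p/\bar b=2s_ge^{a-1}.$$
Any $k$ bins contain at most $B+k\bar b$ coordinates. Each $T\in\cT$ lies in some $s_g$ bins, and hence $|\cT|\le(2ep/B)^{s_g}(2eB/s)^s\le e^{H+2s}$.

\emph{Width.} Let $G=G(T)$. We have
$$\cC_T(v)=\lambda\big(\|v_{T^c}\|_1-\|v_{(G^c)}\|_{1,2}\big)+\Lambda\|v_{(G^c)}\|_{1,2},$$
which is nondecreasing in $\lambda$ and $\Lambda$. It therefore suffices to treat the weights \eqref{eq:opt}.

Let $\zeta_i=(|g_i|-\lambda)_+$. Let $I$ be the union of $(G)$ and the first $s_g$ groups, so that $|I|\le2B$. Outside $T$ use $g_iv_i\le(\lambda+\zeta_i)|v_i|$. For a small bin $Q$ use
$$\sum_{i\in Q\setminus I}\zeta_i|v_i|\le\{\lambda_g+(\|\zeta_Q\|_2-\lambda_g)_+\}\|v_{Q\setminus I}\|_2 .$$
Since $\sum_Q\|v_{Q\setminus I}\|_2\le\|v_{(G^c)}\|_{1,2}$, Cauchy--Schwarz gives
\begin{equation}\label{eq:dual}
g^\top v\le\cC_T(v)+\|v\|_2\Big\{\|g_T\|_2^2+\|\zeta_I\|_2^2+\sum_Q(\|\zeta_Q\|_2-\lambda_g)_+^2\Big\}^{1/2}.
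\end{equation}
Let $\phi$ be the standard normal density. On $(0,\infty)$, $\zeta_i$ has density $2e^{-\ell}e^{-\lambda x}\phi(x)$. Thus $\E\|\zeta_I\|_2^2\le2Be^{-\ell}\le s$, and for $0<\theta\le1$,
$$\E\exp\{\lambda\zeta_i+(1-\theta)\zeta_i^2/2\}\le1+e^{-\ell}\theta^{-1/2}\le\exp(e^{-\ell}/\theta).$$
Because $\|\zeta_Q\|_2\le\|\zeta_Q\|_1$ and $|Q|e^{-\ell}\le s_0$, Markov's inequality gives
$$\Prob(\|\zeta_Q\|_2\ge x)\le\exp\{-\lambda x-(1-\theta)x^2/2+s_0/\theta\}.$$
Take $x=3\sqrt{s_0}+z$ with $z\ge0$, and $\theta=\sqrt{s_0}/x$. The exponent equals $-\lambda x-xz/2$, which is at most $-\lambda z-z^2/2$. For $z=\sqrt{2L}-\sqrt{2\ell}+t$ with $t\ge0$, this yields
$$\Prob(\|\zeta_Q\|_2\ge\lambda_g+t)\le e^{-a-t^2/2}.$$
So each term of the last sum in \eqref{eq:dual} has mean at most $2e^{-a}$, and the sum has mean at most $4s_g/e\le2s$. The expression in braces has mean at most $4s$. Jensen's inequality finishes the proof. \qed

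\subsection{Proof of Lemma \ref{lm:round}}

Note that $\cP(z)\ge\Lambda\|z\|_2$ for all $z$, and that the columns of $X$ have norm at most $A$. Fix $v\in K_T(r)$ and put $q_j=\cP(v_{(j)})$. By Lemma \ref{lm:cone}, $\sum_jq_j\le3r$ and $\|v\|_1\le3r/\lambda$.

\emph{Rounding the groups.} Let $\nu=\eta^3\Lambda^2/r$ and $\pi_j=\min(1,q_j/\nu)$. Independently over $j$, set $v'_{(j)}=v_{(j)}/\pi_j$ with probability $\pi_j$, and $v'_{(j)}=0$ otherwise. Then $\E v'=v$, $\E\|v'\|_1=\|v\|_1$ and $\E\cC_T(v')=\cC_T(v)$. Moreover,
$$\E\|v'\|_{0,2}\le\frac{3r^2}{\eta^3\Lambda^2},\qquad\E\|v'-v\|_2^2\le\sum_{j:\,0<\pi_j<1}\frac{q_j^2}{\Lambda^2\pi_j}\le3\eta^3,$$
and in the same way $\E\|X(v'-v)\|_2^2\le3\eta^3A^2$.

\emph{Rounding the entries.} Let $\delta=\eta^5\lambda/r$. Obtain $u$ by rounding each $v'_i$, independently and without bias, to one of its neighbors in $\delta\mathbb Z$. Given $v'$, the entry $u_i$ has variance at most $\delta|v'_i|$, and $|u_i|$ has mean $|v'_i|$. Hence $\E\|u-v'\|_2^2\le3\eta^5$ and $\E\|X(u-v')\|_2^2\le3\eta^5A^2$. Zero groups stay zero, so
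$$\lambda_g\E\|u-v'\|_{1,2}\le\Lambda\big(\E\|v'\|_{0,2}\big)^{1/2}\big(\E\|u-v'\|_2^2\big)^{1/2}\le3\eta r .$$
Thus $\E\cC_T(u)\le(1+3\eta)r$. By Markov's inequality, $\cC_T(u)\le(1+10\eta)(1+3\eta)r\le(1+16\eta)r$ with probability at least $10\eta/(1+10\eta)>5\eta$.

Put $m_1=\lceil3r^2/(\eta^4\Lambda^2)\rceil$ and $m_2=\lceil3r^2/(\eta^6\lambda^2)\rceil$. The two rounding errors are uncorrelated, so each of the events
$$\|u-v\|_2>3\eta,\qquad\|X(u-v)\|_2>3\eta A,\qquad\|u\|_{0,2}>m_1,\qquad\|u\|_1>m_2\delta$$
has probability at most $\eta$. Some outcome therefore has the required properties and lies in
$$\mathcal M=\{u\in(\delta\mathbb Z)^p:\|u\|_{0,2}\le m_1,\ \|u\|_1\le m_2\delta\}.$$

\emph{Counting.} Since $r\ge\Gamma\ge\Lambda\sqrt{s_g}$, we have $m_1\ge s_g$. A vector of $\mathcal M$ is supported in a union of $m_1$ bins, or of all bins if there are fewer. There are at most $(2e^a)^{m_1}$ such unions, and each has at most $N=2m_1\bar b$ coordinates. The number of integer vectors of $\ell_1$ norm at most $m_2$ on these coordinates is at most $\{e(1+2N/m_2)\}^{m_2}$. From $\Lambda^2\ge9s_0$ we get $N/m_2\le\bar b\lambda^2/s_0\le\lambda^2e^\ell$. Since $\Lambda^2\ge2a\geq 2$ and $\lambda^2\ge2\ell\ge2$, it follows that $\log|\mathcal M|\le C(m_1\Lambda^2+m_2\lambda^2)\le C_\eta r^2$. \qed

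\subsection{Proof of Lemma \ref{lm:second}}

Write $x=t^2/n$ and $D=D(n,t^2)=\frac n2(x-1-\log x)$. Let $N$ be the number of $u\in\mathcal U$ with $\|\tilde Zu\|_2\le t$. By Cram\'er's theorem for chi-square variables, $\E N=|\mathcal U|e^{-D+o(n)}$.

Take $u,u'\in\mathcal U$ and let $\rho=u^\top u'\in[0,1]$. For $\theta>0$,
$$\E\exp\{-\theta(\|\tilde Zu\|_2^2+\|\tilde Zu'\|_2^2)/2\}=\{1+2\theta+(1-\rho^2)\theta^2\}^{-n/2}.$$
Choose $\theta=\omega\theta_0$, where $\theta_0=1/x-1$ and $\omega=1-\rho/2$. Since $\omega(1+\rho)\ge1$, we have $\omega(1-\rho^2)\ge2\omega-1$. Therefore
$$1+2\theta+(1-\rho^2)\theta^2\ge1+2\omega\theta_0+\omega(2\omega-1)\theta_0^2\ge(1+\theta_0)^{2\omega},$$
where the last step is Taylor's theorem with $1\le2\omega\le2$. Markov's inequality gives
$$\Prob\big(\|\tilde Zu\|_2\le t,\ \|\tilde Zu'\|_2\le t\big)\le e^{\theta nx}x^{\omega n}=e^{-(2-\rho)D}.$$
Now let $u$ and $u'$ be independent and uniform on $\mathcal U$. Since $D\le\log|\mathcal U|$,
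$$\E N^2/(\E N)^2\le e^{o(n)}\,\E|\mathcal U|^\rho .$$
The last expectation factorizes over the batches. A batch in which $u$ and $u'$ share $k$ coordinates contributes the factor $(d')^{k/s_0}(b')^k$. With probability $1/d'$ the two vectors choose the same group, and then $k$ is binomial with parameters $s_0$ and $1/b'$. Otherwise $k=0$. So the factor has mean at most $1+2^{s_0}\le3^{s_0}$, and $\E|\mathcal U|^\rho\le3^s=e^{o(n)}$.

By Cauchy--Schwarz, $\Prob(N>0)\ge e^{-o(n)}$. The function $\min_u\|\tilde Zu\|_2$ is $1$-Lipschitz in $\tilde Z$. By (F1), its mean is at most $t+o(\sqrt n)$. \qed

\subsection{Proof of Theorem \ref{th:order}}

Only the ratio of the weights matters, so take $\lambda=\sqrt{2H/s}+3$. As $H\ge s\ell$ and $H\ge s_gL$, the weights are admissible. Also $\Gamma\le2\lambda\sqrt s$. Put $r=4\lambda\sqrt s\le C\sqrt H$.

By Lemma \ref{lm:cone}, every $K_T(r)$ lies in $V=\{v:\|v\|_2=1,\ \cP(v)\le3r\}$. Lemma \ref{lm:width} with $T=\emptyset$ gives $w(V)\le C\sqrt H$. Apply (F3) with $t=c\sqrt n$. If $n\ge CH$, then $\|Xv\|_2\ge\sqrt n/2$ on $V$ with probability at least $1-2e^{-cn}$. Lemma \ref{lm:cone} now gives $\|\hat\beta-\beta^*\|_2\le\cP(\beta^*_{T^c})/(\lambda\sqrt s)$ for all $T\in\cT$, which is \eqref{eq:stable}. \qed

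\subsection{Proof of Theorem \ref{th:upper}}

The eigenvalues of $\Sigma$ lie in $[1,\chi]$. So the unit vectors $\Sigma^{1/2}v/\|\Sigma^{1/2}v\|_2$ with $v\in K_T(r)$ lie in $\Sigma^{1/2}\{v:\|v\|_2\le1,\ \cC_T(v)\le r\}$. By (F2) and Lemma \ref{lm:width}, they form a set of width at most $\sqrt\chi(r+2\sqrt s)$. Lemma \ref{lm:escape} gives
\begin{equation}\label{eq:gauss}
\Prob\Big(\min_{v\in K_T(r)}\|\tilde Z\Sigma^{1/2}v\|_2\le t\Big)\le2e^{-D(n,m)}\quad\text{if}\quad\sqrt\chi(r+2\sqrt s)+t\le\sqrt m\le\sqrt n .
\end{equation}
Part (i) follows by taking $t=0$ and $r=\sqrt W+4\sqrt s>\Gamma$, and using Lemma \ref{lm:cone} and the bound on $|\cT|$.

For part (ii), let $\cT_0$ consist of the support of the given vector and $n_0=\chi W$ in the first statement. In the second, let $\cT_0=\cT$ and $n_0=U(\chi W)$. Deleting rows enlarges the kernel, so we may assume $n=\lceil(1+\epsilon)n_0\rceil$. Then $n\asymp W\asymp H$.

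The function $D$ is continuous, homogeneous of degree one, and strictly increasing in $n$. Also $W/H$ stays in a compact subset of $(0,\infty)$, and $s=o(H)$. Hence there is a fixed $\gamma>0$ such that, eventually, $m=(1+4\gamma)^2\chi W$ satisfies
$$m\le n\quad\text{and}\quad D(n,m)\ge\log|\cT_0|+\gamma H .$$
Put $r=(1+\gamma)\sqrt W$ and $r'=(1+2\gamma)\sqrt W$. By \eqref{eq:gauss} and a union bound, w.h.p.
\begin{equation}\label{eq:margin}
\|\tilde Z\Sigma^{1/2}v\|_2>\gamma\sqrt W\quad\text{for all }v\in\textstyle\bigcup_{T\in\cT_0}K_T(r').
\end{equation}
Eventually $r-\Gamma\ge\gamma\sqrt W/2$, and both $\lambda\sqrt s$ and $\lambda_g\sqrt{s_g}$ are at most $\Gamma\le C\sqrt W$. By Lemma \ref{lm:cone}, it therefore suffices to show that w.h.p.\ $\ker X$ misses $\bigcup_{T\in\cT_0}K_T(r)$. For Gaussian $Z$ this follows from \eqref{eq:margin}.

Let $Z$ be general. The set $\{z:\cP(z)\le\Lambda\}$ lies in the unit ball, and by Lemma \ref{lm:width} its width is at most $\Lambda+2\sqrt s\le C\sqrt n$. By (F3), w.h.p.\ the hypothesis of Lemma \ref{lm:round} holds with $A=C_1\sqrt n$. Fix $\eta\in(0,1/10)$ so small that
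$$(1+16\eta)r\le(1-3\eta)r'\quad\text{and}\quad3\eta A<\gamma\sqrt W/4 .$$
Let $\mathcal N$ be the set of $u\in\mathcal M$ such that $|\|u\|_2-1|\le3\eta$ and $\cC_T(u)\le(1+16\eta)r$ for some $T\in\cT_0$. This set is deterministic, and $\log|\mathcal N|=O(n)$. Each $u\in\mathcal N$ has $u/\|u\|_2\in K_T(r')$ for some $T\in\cT_0$. So \eqref{eq:margin} implies that eventually
$$\E\min_{u\in\mathcal N}\|\tilde Z\Sigma^{1/2}u\|_2\ge\gamma\sqrt W/2 .$$
Lemma \ref{lm:replace}(i), applied to $\Sigma^{1/2}\mathcal N$, shows that w.h.p.\ $\|Xu\|_2\ge\gamma\sqrt W/4$ for all $u\in\mathcal N$. By Lemma \ref{lm:round}, every $v\in K_T(r)$ with $T\in\cT_0$ has some $u\in\mathcal N$ with $\|X(u-v)\|_2<\gamma\sqrt W/4$. Hence $Xv\ne0$. \qed

\subsection{Proof of Theorem \ref{th:lower}}

A lost vector stays lost when rows are deleted. So we may take $\epsilon$ small, with $n=\lfloor(1-\epsilon)\chi W\rfloor$ in (i) and $n=\lfloor(1-\epsilon)U(\chi W)\rfloor$ in (ii). Then $n\asymp H$. Since $H\le sL$, we have $L\to\infty$ and $p/s\to\infty$.

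\emph{Step 1: the vector.} We construct a deterministic set $\mathcal A$ of coordinates, a fixed $\gamma\in(0,1/4)$, and an $(s,s_g)$-sparse unit vector $u$. The vector is supported in $\mathcal A$ and depends only on the columns of $Z$ in $\mathcal A$. It will satisfy
\begin{equation}\label{eq:identity}
\sqrt{2\ell}\,(\|u\|_1-\|u\|_{1,2})+\sqrt{2L}\,\|u\|_{1,2}=\sqrt W
\end{equation}
and, w.h.p.,
\begin{equation}\label{eq:small}
\|Zu\|_2\le(1-2\gamma)\sqrt{\chi W},\qquad\|Zu\|_\infty\le C\sqrt{\log n}.
\end{equation}
The second bound in \eqref{eq:small} is claimed and needed only for non-Gaussian $Z$.

For (i), put $c_j=\{(\sqrt{k_j}-1)\sqrt{2\ell}+\sqrt{2L}\}/\sqrt W$. In each group $j\le s_g$, give $k_j$ coordinates the value $c_j/\sqrt{k_j}$, and let $\mathcal A$ be the support. Since $\sum_jc_j^2=1$, $u$ is a unit vector satisfying \eqref{eq:identity}. The law of large numbers and the sub-Gaussian tail give \eqref{eq:small} for small $\gamma$.

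For (ii), let $\mathcal A$ be the union of the cells that define $\mathcal U$. Every $u\in\mathcal U$ has $\|u\|_1=\sqrt s$ and $\|u\|_{1,2}=\sqrt{s_g}$, so it satisfies \eqref{eq:identity}. The ratio $U(\chi W)/(\chi W)$ is bounded away from one, so $n\ge\chi W$ for small $\epsilon$. By the properties of $D$ used above and by \eqref{eq:U}, there is a fixed $\gamma$ such that $t=(1-3\gamma)\sqrt{\chi W}$ eventually satisfies
$$D(n,t^2)\le(1-\gamma)H\le\log|\mathcal U| .$$
For Gaussian $Z$, Lemma \ref{lm:second} and (F1) now give some $u\in\mathcal U$ satisfying \eqref{eq:small}. Otherwise, $H\le s\log(e^2p)$ and $\log p=o(H)$ force $s\to\infty$. Then $\|u\|_\infty=s^{-1/2}\to0$ on $\mathcal U$, and Lemmas \ref{lm:second} and \ref{lm:replace}(ii) give such a $u$. We take the first one in a fixed ordering of $\mathcal U$.

Set $\Sigma_{ii}=1$ for $i\in\mathcal A$ and $\Sigma_{ii}=\chi$ otherwise. Then $Xu=Zu$.

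\emph{Step 2: two representations of $Xu$.} Let $T$ be the support of $u$ and $G=G(T)$. Define
$$\mathcal B_1=(G)\setminus\mathcal A,\qquad\mathcal B_2=\mathcal A^c,\qquad L_1=\ell,\qquad L_2=L,\qquad\rho_i=(1-\gamma)\sqrt{W/(2L_i)}.$$
Eventually $|\mathcal B_2|\ge cp$, and $|\mathcal B_1|\ge cB$ if $\ell\to\infty$. This is immediate in case (i). In case (ii),
$$\frac{|\mathcal A|}{db_d}=\frac{s_gd'}{d}\cdot\frac{s_0b'}{b_d},\qquad\frac d{s_g}\cdot\frac{b_d}{s_0}\ge\frac{c_0p}{s}\to\infty .$$
Both factors in the first product are at most one, and the smaller is at most $1/2+o(1)$. This gives the bound on $|\mathcal B_2|$. If $\ell\to\infty$, then $b_d/s_0\to\infty$, so eventually $|\mathcal B_1|\ge s_g(b_d-s_0b')\ge c_0B/3$.

Call an index $i\in\{1,2\}$ \emph{usable} if $n=O(sL_i)$. Index $2$ is always usable. For a usable index we have $L_i\to\infty$, because $n/s\to\infty$. Consequently
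$$\log(|\mathcal B_i|/n)\ge L_i-\log L_i-O(1)=(1-o(1))L_i .$$
Condition on the columns in $\mathcal A$, assume \eqref{eq:small}, and put $z=Zu/(\sqrt\chi\rho_i)$. Eventually
$$\|z\|_2^2\le2(1-\gamma)^2L_i\le2(1-\gamma)\log(|\mathcal B_i|/n).$$
In the non-Gaussian case we also have $\|z\|_\infty^2\le CL\log n/n\to0$. By Lemma \ref{lm:hull}, w.h.p.\ $z$ is a convex combination of the columns of $Z$ in $\mathcal B_i$. So there is a vector $h^{(i)}$ supported in $\mathcal B_i$ with $Xh^{(i)}=Xu$ and $\|h^{(i)}\|_1=\rho_i$. For all weights,
\begin{equation}\label{eq:costs}
\cC_T(h^{(1)})=\lambda\rho_1,\qquad\cC_T(h^{(2)})\le\Lambda\rho_2 .
\end{equation}

\emph{Step 3: a common descent direction.} If $h$ vanishes on $T$, then as $\tau\downarrow0$,
$$\cP((1-\tau)u+\tau h)=\cP(u)+\tau\{\cC_T(h)-\cP(u)\}+O(\tau^2).$$
So $u$ is not a minimizer if $Xh=Xu$ and $\cC_T(h)<\cP(u)$.

Let $\alpha=\sqrt{2\ell/W}\,(\|u\|_1-\|u\|_{1,2})$, a deterministic number. By \eqref{eq:identity}, $\alpha\in[0,1]$ and $1-\alpha=\sqrt{2L/W}\,\|u\|_{1,2}$. Hence for all weights
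$$(1-\gamma)\cP(u)=\alpha\lambda\rho_1+(1-\alpha)\Lambda\rho_2 .$$
We treat separately the subsequences on which $\alpha\le\gamma/2$ and $\alpha>\gamma/2$. On the first, take $h=h^{(2)}$. Then $\cC_T(h)\le\Lambda\rho_2<\cP(u)$. On the second, $\|u\|_1\le\sqrt s$ gives $W=O(s\ell)$, so index $1$ is usable. Take $h=\alpha h^{(1)}+(1-\alpha)h^{(2)}$. By \eqref{eq:costs}, $\cC_T(h)\le(1-\gamma)\cP(u)$. In both cases $h$ does not depend on the weights, so $u$ is lost. \qed

\subsection{Proof of Corollary \ref{cor}}

Let $\lambda_0=\max\{\sqrt{2\ell},\sqrt{2L}/(1+\sqrt{s_0})\}$. Then
$$\sqrt{W^\circ}=2\lambda_0\sqrt s=\lambda_0(\sqrt s-\sqrt{s_g})+\lambda_0(1+\sqrt{s_0})\sqrt{s_g}\ge\sqrt W .$$
Also $W^\circ\le8\max(s\ell,s_gL)\le4W$.

For sufficiency, scale the weights so that $\lambda=\lambda_0+3$. They are then admissible, and $\Gamma=\sqrt{W^\circ}+6\sqrt s$. The proof of Theorem \ref{th:upper}(ii) uses only admissibility, $\Gamma\le\sqrt W+O(\sqrt s)$ and $W\asymp H$, so it applies to $W^\circ$.

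For necessity, keep the vector and the family $\mathcal U$ from the proof of Theorem \ref{th:lower}. Repeat Steps 1 and 2 with $W^\circ$ in the choice of $n$ and $t$, in \eqref{eq:small}, and in $\rho_i$. Here $\cP(u)=2\lambda\sqrt s$. If $\lambda_0=\sqrt{2\ell}$, index $1$ is usable and $\lambda\rho_1=(1-\gamma)\cP(u)$. Otherwise $\Lambda\rho_2=(1-\gamma)\cP(u)$. In either case \eqref{eq:costs} provides a descent direction. \qed

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical Lemmas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We use the following published results.
\begin{itemize}
\item[(F1)] Gaussian concentration \cite{Led}. An $M$-Lipschitz function $f$ of a standard Gaussian vector satisfies $\E e^{t(f-\E f)}\le e^{M^2t^2/2}$ for all real $t$, and $\operatorname{Var}f\le M^2$.
\item[(F2)] Sudakov--Fernique \cite{Ver}. If $\|\Sigma\|\le\chi$, then $w(\Sigma^{1/2}V)\le\sqrt\chi\,w(V)$.
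\item[(F3)] Matrix deviation \cite{LMPV}, combined with (F2). Under Assumption \ref{as:1}, let $V$ be a symmetric subset of the unit ball and $t\ge0$. With probability at least $1-2e^{-t^2}$,
$$\sup_{v\in V}\big|\|Xv\|_2-\sqrt n\|\Sigma^{1/2}v\|_2\big|\le C\{w(V)+t\}.$$
\item[(F4)] Gordon's comparison \cite{Gor}. Let $K$ be a compact subset of the unit sphere of $\R^p$. Let $\tilde Z$, $g_0\in\R$, $g\in\R^p$ and $g'\in\R^n$ be independent and standard Gaussian. Then $\min_{v\in K}\|\tilde Zv\|_2+g_0$ stochastically dominates $\|g'\|_2-\max_{v\in K}g^\top v$.
\item[(F5)] Halfspace depth \cite{HLO}. Let $Z_1,\dots,Z_N$ be i.i.d.\ in $\R^n$, and suppose $\Prob\{v^\top(Z_1-z)\ge0\}\ge q>0$ for every unit vector $v$. If $N\ge3n/q$, then $z\in\operatorname{conv}\{Z_1,\dots,Z_N\}$ with probability at least $1-2^{-n}$.
\end{itemize}

\begin{Lemma}\label{lm:escape}
Let $K$ be a compact subset of the unit sphere, $t\ge0$, $m>0$, and $w(K)+t\le\sqrt m\le\sqrt n$. Then $\Prob(\min_{v\in K}\|\tilde Zv\|_2\le t)\le2e^{-D(n,m)}$.
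\end{Lemma}

\begin{proof}
Let $\theta\ge0$. Apply (F4) to the decreasing function $x\mapsto e^{-\theta x}$, and then apply (F1):
$$e^{\theta^2/2}\,\E e^{-\theta\min_K\|\tilde Zv\|_2}\le e^{\theta w(K)+\theta^2/2}\,\E e^{-\theta\|g'\|_2}.$$
By Markov's inequality, the probability in question is at most $e^{\theta\sqrt m}\,\E e^{-\theta\|g'\|_2}$. The density of $\|g'\|_2$ is $c_nx^{n-1}e^{-x^2/2}$, and $c_n(n-1)!=\E|g_0|^n$ by the duplication formula for the gamma function. Using $e^{-x^2/2}\le e^{m/2-x\sqrt m}$, we obtain
$$\E e^{-\theta\|g'\|_2}\le e^{m/2}(\theta+\sqrt m)^{-n}\,\E|g_0|^n .$$
From $|x|^n\le(\sqrt n/e)^ne^{\sqrt n|x|}$ we get $\E|g_0|^n\le2(n/e)^{n/2}$. The choice $\theta=n/\sqrt m-\sqrt m$ gives the claim.
\end{proof}

\begin{Lemma}\label{lm:replace}
Let $Z$ be as in Assumption \ref{as:2}, let $n\to\infty$, and fix $M,\epsilon>0$. Let $\mathcal N\subset\R^p$ be a finite nonempty set with $\max_{\mathcal N}\|v\|_2\le M$ and $\log|\mathcal N|\le Mn$. Put $\mu=\E\min_{\mathcal N}\|\tilde Zv\|_2$.
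\begin{enumerate}
\item[(i)] If $\log p=o(n)$, then w.h.p.\ $\min_{\mathcal N}\|Zv\|_2\ge\mu-\epsilon\sqrt n$.
\item[(ii)] If $\max_{\mathcal N}\|v\|_\infty\to0$, then w.h.p.\ some $v\in\mathcal N$ satisfies both $\|Zv\|_2\le\mu+\epsilon\sqrt n$ and $\|Zv\|_\infty\le2\kappa M\sqrt{\log n}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $\theta,\delta>0$ with $2M/\theta+2\delta\le\epsilon^2/4$. Let $\mathcal V$ be a finite set that obeys the same two bounds as $\mathcal N$. Let $\xi\in\R^n$ be independent of $Z$ and $\tilde Z$, with independent coordinates and $\E\xi_i^4\le C$. Define
$$F(Z)=-\theta^{-1}\log\sum_{v\in\mathcal V}\exp\big(-\theta\|\xi+Zv\|_2^2\big).$$
Then $F\le\min_{\mathcal V}\|\xi+Zv\|_2^2\le F+Mn/\theta$. Let $\mathbb G$ be the probability measure on $\mathcal V$ proportional to the summands. Let $F_i$ and $\mathbb G_i$ be defined in the same way with row $i$ of $(\xi,Z)$ deleted. Then
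$$\Delta_i:=F-F_i=-\theta^{-1}\log Y_i,\qquad Y_i=\int e^{-\theta(\xi_i+Z_{i\cdot}v)^2}\,d\mathbb G_i(v).$$
By Jensen's inequality, $0\le\Delta_i\le\int(\xi_i+Z_{i\cdot}v)^2\,d\mathbb G_i(v)$. So, given the other rows, $\Delta_i$ has second moment at most $C$.

\emph{Concentration.} Let $\mathcal F_i$ be generated by the first $i$ rows. The martingale increments of $F$ are $V_i-\E(V_i\mid\mathcal F_{i-1})$, where $V_i=\E(\Delta_i\mid\mathcal F_i)\ge0$ and $\E(V_i^2\mid\mathcal F_{i-1})\le C$. Hence $\operatorname{Var}F\le Cn$. The inequality $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives $\E e^{-t(F-\E F)}\le e^{Cnt^2/2}$ for $t\ge0$. Therefore
\begin{equation}\label{eq:conc}
\Prob(F\le\E F-\delta n)\le e^{-c\delta^2n}.
\end{equation}

\emph{Replacement.} We claim that there is $\eta>0$, not depending on $n$ or $p$, such that
\begin{equation}\label{eq:lind}
\max_{\mathcal V}\|v\|_\infty\le\eta\quad\Longrightarrow\quad|\E F(Z)-\E F(\tilde Z)|\le\delta n .
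\end{equation}
Replace the rows of $Z$ by those of $\tilde Z$ one at a time. It suffices to show that replacing row $i$ changes $\E\Delta_i$ by at most $\delta$.

Choose $A$ so that $\E(\Delta_i-A)_+\le C/A\le\delta/8$. Approximate the continuous function $x\mapsto\min(A,-\theta^{-1}\log x)$ on $[0,1]$ within $\delta/8$ by a polynomial. It remains to compare finitely many moments of $Y_i$. Now $Y_i^k$ is the $\mathbb G_i^{\otimes k}$-average of $\prod_{l\le k}\exp\{-\theta(\xi_i+Z_{i\cdot}v^l)^2\}$. As a function of $(Z_{i\cdot}v^l)_{l\le k}$, this product has third derivatives bounded uniformly in $\xi_i$. Exchange the entries of $Z_{i\cdot}$ one at a time and use Taylor's theorem. The first two moments match, so the mean changes by at most
$$C_{k,\theta}\sum_{l\le k}\|v^l\|_3^3\le C_{k,\theta}\,kM^2\eta .$$
This proves \eqref{eq:lind} for small $\eta$.

\emph{Proof of (i).} Round all coordinates toward zero to multiples of $1/(np)$. This changes $\min\|Zv\|_2$ by at most $\|Z\|_F/(n\sqrt p)$, whose mean is at most $n^{-1/2}$, and likewise for $\tilde Z$. So we may assume that $\mathcal N$ lies on this grid.

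Classify $v\in\mathcal N$ by the pair $(J,v_J)$, where $J=\{j:|v_j|>\eta\}$. Since $|J|\le M^2/\eta^2$, there are at most $(Cnp^2)^{M^2/\eta^2}=e^{o(n)}$ classes. For one class take $\xi=Zv_J$. Let $\mathcal V$ consist of the restrictions of its members to $J^c$, and in $F$ use only the columns in $J^c$. The function
$$\psi(t)=\E\min_{v\in\mathcal V}\|te_1+\tilde Z_{J^c}v\|_2$$
is $1$-Lipschitz. The norms $\|Zv_J\|_2$ and $\|\tilde Zv_J\|_2$ are both within $C$ of $\sqrt n\|v_J\|_2$ in mean absolute value. By rotation invariance,
$$\E\min_{v\in\mathcal V}\|\xi+\tilde Z_{J^c}v\|_2=\E\psi(\|\xi\|_2)\ge\E\psi(\|\tilde Zv_J\|_2)-2C\ge\mu-2C .$$
Combine this with Jensen's inequality, \eqref{eq:lind} and \eqref{eq:conc}. Except with probability $e^{-c\delta^2n}$, every $v$ in the class satisfies
$$\|Zv\|_2^2\ge(\mu-2C)_+^2-(M/\theta+2\delta)n .$$
A union bound over the classes proves (i).

\emph{Proof of (ii).} Take $\xi=0$ and $\mathcal V=\mathcal N$. By \eqref{eq:lind}, the variance bound and (F1), w.h.p.\ $F(Z)\le\mu^2+M^2+2\delta n$. The set $\{v:\|Zv\|_2^2>F+2Mn/\theta\}$ has $\mathbb G$-measure at most $e^{-Mn}$.

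The measure $\mathbb G$ is obtained from $\mathbb G_i$ by reweighting with a decreasing function of $|Z_{i\cdot}v|$. Hence $\mathbb G\{|Z_{i\cdot}v|>t\}\le\mathbb G_i\{|Z_{i\cdot}v|>t\}$. Since $\mathbb G_i$ is independent of row $i$, the right side has mean at most $2e^{-t^2/(2\kappa^2M^2)}$. For $t=2\kappa M\sqrt{\log n}$ this gives $\E\,\mathbb G\{\|Zv\|_\infty>t\}\le2/n$. So w.h.p.\ some $v$ avoids both exceptional sets, which proves (ii).
\end{proof}

\begin{Lemma}\label{lm:hull}
Let $Z_1,\dots,Z_N\in\R^n$ have i.i.d.\ entries as in Assumption \ref{as:2}. Suppose $n\to\infty$ and $N/n\to\infty$, and fix $\gamma\in(0,1)$. Let $z$ be deterministic with $\|z\|_2^2\le2(1-\gamma)\log(N/n)$. If the entries are not Gaussian, assume also that $\|z\|_\infty\to0$. Then $z\in\operatorname{conv}\{Z_1,\dots,Z_N\}$ w.h.p.
\end{Lemma}

Since the sequence $z$ is arbitrary, the convergence is uniform over $z$ satisfying these bounds. This justifies the conditional use of the lemma above.

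\begin{proof}
Let $\psi$ be the cumulant generating function of an entry. As $\theta\to0$,
$$\psi(\theta)=\theta^2/2+O(|\theta|^3),\qquad\psi'(\theta)=\theta+O(\theta^2),\qquad\psi''(\theta)=1+O(|\theta|),$$
with constants depending only on $\kappa$. So we can choose $\theta_i=(1+o(1))z_i$ with $\psi'(\theta_i)=z_i$. In the Gaussian case take $\theta_i=z_i$.

Let $\mathbb Q$ have density $e^R$ with respect to the law of $Z_1$, where $R=\sum_i\{\theta_iZ_{1,i}-\psi(\theta_i)\}$. Under $\mathbb Q$, the coordinates of $Z_1-z$ are independent and centered, with variances $1+o(1)$ and bounded fourth moments. So for every unit vector $v$, the variable $S=v^\top(Z_1-z)$ is centered, with $\E_{\mathbb Q}S^2\asymp1$ and $\E_{\mathbb Q}S^4\le C$. H\"older's inequality gives $\E_{\mathbb Q}S_+=\E_{\mathbb Q}|S|/2\ge c$. By Cauchy--Schwarz, $\mathbb Q(S\ge0)\ge c$.

Under $\mathbb Q$, the variable $R$ has mean $(1+o(1))\|z\|_2^2/2$ and variance $O(\|z\|_2^2)$. Chebyshev's inequality gives $\mathbb Q\{R>(1-\gamma/2)\log(N/n)\}\to0$. Changing the measure back, we obtain, uniformly in $v$,
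$$\Prob(S\ge0)\ge q:=(c/2)(n/N)^{1-\gamma/2}.$$
Since $qN/n\to\infty$, (F5) completes the proof.
\end{proof}

\end{document}
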